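\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}{\operatorname{spr}}

\begin{document}

\title{Commutator estimates for arbitrary operators in $W^*$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a measurable operator affiliated with a $W^*$-factor $\M$, not assumed to be self-adjoint or normal, and let $0<\eps<1$. For finite $\M$ we find a scalar $\lambda$ and a unitary $u\in\M$ with $|[a,u]|\geq\frac{1-\eps}{\sqrt2}|a-\lambda\one|$, and we prove a similar estimate with two terms on the right. For infinite $\M$ we find a scalar $\lambda$ and unitaries $u=u^*,v,w\in\M$ with $|[a,u]|\geq(1-\eps)(v|a-\lambda\one|v^*+w|a-\lambda\one|w^*)$; here the constant is sharp. This answers a question of Ber, Borst and Sukochev for all factors. As a consequence we bound the norm of an element implementing a derivation with values in an $\M$-bimodule.
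\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a $W^*$-factor and let $S(\M)$ be its algebra of measurable operators. Ber and Sukochev \cite[Theorem 1]{BS} proved that for each self-adjoint $a\in S(\M)$ there is a real $\lambda_0$ such that, for every $\eps>0$,
\begin{equation}\label{old}
|[a,u]|\geq(1-\eps)|a-\lambda_0\one|
\end{equation}
holds with some unitary $u\in\M$. They extended this to general $W^*$-algebras in \cite{BS2}. Ber, Huang and Sukochev \cite{BHS} added a second term to the right-hand side, again for self-adjoint $a$. Ber, Borst and Sukochev \cite[Introduction]{BBS} then asked: \textit{for an arbitrary $a\in S(\M)$, do there exist $\lambda_0\in\CC$, unitaries $u,v,w\in\M$ and a constant $C>0$ such that}
\begin{equation}\label{question}
|[a,u]|\geq C\big(v|a-\lambda_0\one|v^*+w|a-\lambda_0\one|w^*\big)\,?
\end{equation}
They gave a positive answer for normal $a$, with $C=\sqrt3/2$ in finite factors and with any $C<1$ in infinite factors. To our knowledge, this is the most general earlier result. These proofs rearrange the spectral projections of $a$, and so they do not apply to non-normal operators.

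We show that \eqref{question} holds for every $a$ in every factor, with $C=3/8$. In infinite factors any $C<1$ is admissible, as in the normal case. In finite factors no auxiliary unitaries are needed, so that \eqref{old} itself extends to all operators at the cost of a factor $1/\sqrt2$. Consequences for derivations are given in Corollaries \ref{c1}--\ref{c3}.

\begin{theorem}\label{main}
Let $\M$ be a $W^*$-factor with unitary group $U(\M)$, and let $a\in S(\M)$ be arbitrary.
\begin{enumerate}[label={(\roman*).}]
\item If $\M$ is finite, then for every $\eps\in(0,1)$ there are $u\in U(\M)$ and $\lambda_0,\lambda_1\in\CC$ such that
\begin{align}
|[a,u]|&\geq\frac{1-\eps}{\sqrt2}\,|a-\lambda_0\one|,\label{m1}\\
|[a,u]|&\geq(1-\eps)\sin\frac\pi8\;\big(|a-\lambda_1\one|+u^*|a-\lambda_1\one|u\big).\label{m2}
\end{align}
\item If $\M$ is infinite, then there is $\lambda_0\in\CC$ with the following property. For every $\eps\in(0,1)$ there are $u=u^*,v,w\in U(\M)$ and an isometry $x\in\M$ such that
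\begin{align}
|[a,u]|&\geq(1-\eps)\big(v|a-\lambda_0\one|v^*+w|a-\lambda_0\one|w^*\big),\label{m3}\\
|[a,x]|&\geq(1-\eps)|a-\lambda_0\one|.\label{m4}
\end{align}
\end{enumerate}
Assertion (ii) is sharp: in no infinite factor can $1-\eps$ in \eqref{m3} be replaced by a constant greater than $1$, and in $B(\ell_2)$ both \eqref{m3} and \eqref{m4} can fail for $\eps=0$.
\end{theorem}

Two points are left open. We do not claim that the constants in (i) are optimal; by \cite{BBS}, the one in \eqref{m2} cannot exceed $\sqrt3/2$ in a $II_1$-factor. We also do not know whether the isometry in \eqref{m4} can always be taken unitary.

For (i) we choose $u$ so that it almost maximizes a Fuglede--Kadison determinant attached to $[a,u]$. The scalars are found afterwards, by duality. The use of an extremal $u$ was suggested by the theorem of \cite{HPSS} on extremal matchings of points in the plane, where a different functional is maximized. For (ii) we keep the idea of \cite{BS} of exchanging subspaces on which $a-\lambda_0\one$ is large with subspaces on which it is small, and we realize it by iterating Halmos' dilation.

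\section{Preliminaries}

We refer to \cite{KR} for von Neumann algebras, and to \cite{DPS,FK} for measurable operators and their singular values $\mu_t(x)$.

For $x\in S(\M)$, the left and right supports are $l(x)$ and $r(x)$, and $\ker x$ denotes the projection $\one-r(x)$. The spectral measure of a self-adjoint $x$ is $e^x$. A \emph{symmetry} is a self-adjoint unitary. The square root is monotone on the positive cone of $S(\M)$. For $b,x,y\in S(\M)$, $u\in U(\M)$ and $0<\eps<1$ we have
\begin{align}
|[b,u]|^2&=|b|^2+u^*|b|^2u-2\operatorname{Re}(u^*b^*ub),\label{expand}\\
|x+y|^2&\geq(1-\eps)|x|^2-(\eps^{-1}-1)|y|^2.\label{young}
\end{align}

Suppose that $\M$ is an infinite factor. We write $[p]$ for the equivalence class of a projection $p$. These classes are totally ordered and can be added. If one of two classes is infinite, their sum is the larger one. In particular, $p,q\prec\one$ implies $p\vee q\prec\one$ and $\one-p\sim\one$. Put
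$$N_x(t)=[e^{|x|}(t,\infty)]=[e^{|x^*|}(t,\infty)],\qquad t>0.$$
We use the following standard facts.
\begin{enumerate}[label={(P\arabic*)}]
\item $[p]\leq[p\wedge q]+[\one-q]$. Hence $p|x|^2p\geq t^2p$ implies $[p]\leq N_x(s)$ for $0<s<t$, because $p\wedge e^{|x|}[0,s]=0$.
\item If a sequence $p_n$ increases to $p$ and all $p_n\preceq q$, then $p\preceq q$.
\item If $f_1,f_2,\dots$ are orthogonal and $p\preceq\sum f_n$, then $p\sim\sum f_n'$ for some projections $f_n'\leq f_n$.
\end{enumerate}
For (P2), use the trace if $q$ is finite, and split $q$ into countably many copies of itself otherwise. For (P3), remove copies of $f_1,f_2,\dots$ from $p$ until the remainder fits under the next $f_n$; if this never happens, then $p\sim\sum f_n$.

Suppose that $\M$ is a finite factor with tracial state $\tau$. The operators $x\in S(\M)$ with $\tau(\log^+|x|)<\infty$ form a $*$-algebra $\M^\Delta$. The Fuglede--Kadison determinant $\Delta(x)=\exp\tau(\log|x|)$ is multiplicative on $\M^\Delta$, and $x$ is invertible in $\M^\Delta$ exactly when $\Delta(x)>0$ \cite[Section 2]{HS}. The two triangular factorizations of $\left(\begin{smallmatrix}\one&-x\\y&\one\end{smallmatrix}\right)$ therefore give
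\begin{equation}\label{sylvester}
\Delta(\one+xy)=\Delta(\one+yx),\qquad x,y\in\M^\Delta.
\end{equation}
A finite factor is a simple $C^*$-algebra, so its irreducible representations are isometric.

Finally, we quote four known results. Here $\spr$ is the spectral radius.
\begin{enumerate}[label={(T\arabic*)}]
\item (Ekeland \cite{Ek}.) Let $F\not\equiv-\infty$ be an upper semicontinuous function, bounded above, on a complete metric space. For every $c>0$ there is a point $u$ with $F(u)>-\infty$ and $F(u')\leq F(u)+c\operatorname{dist}(u,u')$ for all $u'$.
\item (Vesentini \cite{Ve}.) If $P$ is a matrix polynomial, then $\log\spr P(z)$ is subharmonic.
\item (Magajna \cite{Ma}; Bhatia and \v Semrl \cite{BhS}.) Let $T,D$ be bounded Hilbert space operators with $\|T\|\leq\|T+\lambda D\|$ for all $\lambda\in\CC$. Then there are unit vectors $\xi_n$ with $\|T\xi_n\|\to\|T\|$ and $\langle D\xi_n,T\xi_n\rangle\to0$.
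\item (Kadison; see \cite[3.13.6]{Pe}.) The kernel of a pure state $\varphi$ on a $C^*$-algebra equals $L+L^*$, where $L=\{x:\varphi(x^*x)=0\}$.
\end{enumerate}

\section{The proof of Theorem \ref{main}}

Lemmas \ref{scalar}--\ref{bounded} prepare the proof of (i), and Lemmas \ref{centre}--\ref{construct} that of (ii).

For $\theta\geq1$ put
$$\mathcal C_\theta=\{m\in M_2(\CC):\ |\det(1+(z-1)m)|\leq\theta\ \text{ whenever }|z|=1\}.$$

\begin{lemma}\label{scalar}
For every $\kappa>1$ there is $\theta=\theta(\kappa)>1$ with the following property. If $m\in\mathcal C_\theta$ and $\sigma$ is an eigenvalue of $2m-1$, then both roots of $\omega^2-2\sigma\omega+1=0$ satisfy $|\omega|\leq\kappa(1+\sqrt2)$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the eigenvalues of $2m-1$. Substituting $z=(1+it)/(1-it)$ gives
\begin{equation}\label{cayley}
|(1+it\sigma_1)(1+it\sigma_2)|\leq\theta(1+t^2),\qquad t\in\mathbb R.
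\end{equation}
First let $\theta=1$. The terms of first order at $t=0$ force $\operatorname{Im}\sigma_1=-\operatorname{Im}\sigma_2=:y$. Put $A=|\sigma_1|^2$ and $B=|\sigma_2|^2$. Squaring \eqref{cayley} and dividing the difference of the two sides by $t^2$, we get
$$(2-A-B+4y^2)-2y(A-B)t+(1-AB)t^2\geq0,\qquad t\in\mathbb R.$$
Thus $AB\leq1$ and $A+B\leq2+4y^2$, and the condition on the discriminant reads
$$y^2\big((A+B)^2-4\big)\leq(2-A-B)(1-AB).$$
If $A+B>2$, this gives $y=0$, contradicting $A+B\leq 2+4y^2$. So $A+B\leq2$. As $A,B\geq y^2$, both $\sigma_j$ lie in the ellipse $(\operatorname{Re}\sigma)^2+2(\operatorname{Im}\sigma)^2\leq2$. This ellipse is the image of the annulus $1\leq|\omega|\leq1+\sqrt2$ under $\omega\mapsto(\omega+\omega^{-1})/2$. Hence the roots have modulus at most $1+\sqrt2$.

The pairs $(\sigma_1,\sigma_2)$ satisfying \eqref{cayley} with $\theta\leq2$ form a bounded set, as $t=\pm1$ shows. If the lemma failed for some $\kappa$ along a sequence $\theta_n\downarrow1$, a limit pair would contradict the case $\theta=1$.
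\end{proof}

Let $\Pi=(\Pi_{ij})$ be a $2\times2$ matrix of operators. For a unit vector $\zeta\in\CC^2$ we put
$$\Pi_\zeta=\begin{pmatrix}-\zeta_2&\zeta_1\end{pmatrix}\Pi\begin{pmatrix}\zeta_1\\\zeta_2\end{pmatrix}.$$
If the entries are bounded operators on a Hilbert space $K$, we write $\Pi(\xi,\eta)=(\langle\Pi_{ij}\xi,\eta\rangle)_{ij}\in M_2(\CC)$ for $\xi,\eta\in K$.

\begin{lemma}\label{duality}
Let $1<\kappa\leq2$ and $\Pi_{ij}\in B(K)$. Suppose that $\Pi(\xi,\xi)\in\mathcal C_{\theta(\kappa)}$ for every unit vector $\xi$.
\begin{enumerate}[label={(\roman*).}]
\item There are $\lambda_0,\lambda_1\in\CC$ with
$$\|\Pi_{22}-\lambda_0\Pi_{12}\|\leq\kappa\sqrt2,\qquad\|2(\Pi_{22}-\lambda_1\Pi_{12})-\one\|\leq\kappa(1+\sqrt2).$$
\item If $\|\Pi_\zeta\|\geq\gamma>0$ for all unit $\zeta\in\CC^2$, then $\|\Pi_{ij}\|\leq9+144/\gamma$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
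Put $\Sigma=2\Pi-\one$. We claim that, for unit vectors $\xi,\eta$,
\begin{equation}\label{offdiag}
\spr\Sigma(\xi,\eta)\leq\kappa(1+\sqrt2),\qquad\spr\Pi(\xi,\eta)\leq\kappa\sqrt2.
\end{equation}
Consider the sesquilinear map with values in $M_4(\CC)$ given by
$$T(\xi,\eta)=\begin{pmatrix}2\Sigma(\xi,\eta)&-\langle\xi,\eta\rangle1_2\\\langle\xi,\eta\rangle1_2&0\end{pmatrix}.$$
Its eigenvalues are the roots of $\omega^2-2\sigma\omega+\langle\xi,\eta\rangle^2=0$, where $\sigma$ runs over the eigenvalues of $\Sigma(\xi,\eta)$. By Lemma \ref{scalar} and homogeneity, $\spr T(\xi,\xi)\leq\kappa(1+\sqrt2)\|\xi\|^2$ for all $\xi$.

Fix unit vectors $\xi,\eta$, and put $c=|\langle\xi,\eta\rangle|$ and $s=\sqrt{1-c^2}$. The polynomial
$$P(z)=T(\xi,\eta)+z\big(T(\xi,\xi)+T(\eta,\eta)\big)+z^2T(\eta,\xi)$$
equals $zT(\xi+z\eta,\xi+z\eta)$ for $|z|=1$. The mean of $\log\|\xi+z\eta\|^2$ over the unit circle is $\log(1+s)$. So (T2) gives
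$$\spr T(\xi,\eta)\leq\kappa h,\qquad\text{where } h=(1+\sqrt2)(1+s).$$
If $\sigma$ is an eigenvalue of $\Sigma(\xi,\eta)$, then $2\sigma$ is a sum of two numbers of modulus at most $\kappa h$ whose product has modulus $c^2$. Since $t+c^2/t$ increases for $t\geq c$,
$$|\sigma|\leq\frac\kappa2\Big(h+\frac{c^2}h\Big)=\kappa(\sqrt2+s).$$
The eigenvalues of $\Pi(\xi,\eta)$ are $(\sigma+\langle\xi,\eta\rangle)/2$, and $s+c\leq\sqrt2$. This proves \eqref{offdiag}.

(i). Let $\lambda_0$ minimize the norm of $X=\Pi_{22}-\lambda_0\Pi_{12}$. We may assume $X\neq0$. By (T3) there are unit vectors $\xi_n$ and $\eta_n=X\xi_n/\|X\xi_n\|$ with $\langle X\xi_n,\eta_n\rangle\to\|X\|$ and $\langle\Pi_{12}\xi_n,\eta_n\rangle\to0$. Any limit point of $\Pi(\xi_n,\eta_n)$ is a triangular matrix with $\|X\|$ on its diagonal. So $\|X\|\leq\kappa\sqrt2$ by \eqref{offdiag}. The same argument applied to $\Sigma$ gives $\lambda_1$.

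(ii). With $\lambda=\lambda_0$, write
$$\Pi'=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}\Pi\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}=\begin{pmatrix}\Pi_{11}+\lambda\Pi_{12}&\Pi_{12}\\Y&\Pi_{22}-\lambda\Pi_{12}\end{pmatrix}.$$
By hypothesis, $\|Y\|\geq(1+|\lambda|^2)\gamma$. For unit $\xi,\eta$, the eigenvalues of $\Pi'(\xi,\eta)$ have modulus at most $3$. Since $\|\Pi'_{22}\|\leq3$, the trace gives $\|\Pi'_{11}\|\leq9$. The determinant then gives
$$|\langle\Pi_{12}\xi,\eta\rangle\langle Y\xi,\eta\rangle|\leq36.$$
For any vectors $\alpha_1,\alpha_2$ there is a unit vector $\beta$ with $|\langle\alpha_j,\beta\rangle|\geq\|\alpha_j\|/\sqrt2$ for $j=1,2$. Choose $\xi$ by applying this to $\Pi_{12}^*\eta_1$ and $Y^*\eta_2$, where $\eta_1,\eta_2$ are almost norming unit vectors. Choose $\eta$ by applying it to $\Pi_{12}\xi$ and $Y\xi$. We obtain $\|\Pi_{12}\|\|Y\|\leq144$, so that
$$(1+|\lambda|^2)\|\Pi_{12}\|\leq144/\gamma.$$
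The bounds for $\Pi_{12},\Pi_{11},\Pi_{22}$ follow. Interchanging the indices $1$ and $2$ preserves the hypotheses and gives the bound for $\Pi_{21}$.
\end{proof}

The next lemma produces matrices to which Lemma \ref{duality} applies. Its proof uses the excision of pure states, as in \cite{AAP}.

\begin{lemma}\label{variational}
Let $\M$ be a finite factor, let $R_1,R_2,V_1,V_2\in\M$, and put $d(u)=R_1uV_1+R_2uV_2$. Suppose that $\Delta(d(u_0))>0$ for some $u_0\in U(\M)$, and let $\theta>1$. Then there is $u\in U(\M)$ with $\Delta(d(u))>0$ such that the operators
$$\Pi_{ij}=uV_i\,d(u)^{-1}R_j$$
have the following property. If $q\neq0$ is a projection for which all $q\Pi_{ij}q$ are bounded, and $\varphi$ is a pure state of $q\M q$, then $(\varphi(q\Pi_{ij}q))_{ij}\in\mathcal C_\theta$.
\end{lemma}

\begin{proof}
The group $U(\M)$ is complete in the metric $\tau(|u-u'|)$. The function
$$F(u)=\log\Delta(d(u))=\inf_n\tfrac12\tau\big(\log(|d(u)|^2+n^{-1}\one)\big)$$
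is bounded above. It is an infimum of continuous functions, hence upper semicontinuous. Let $u$ be given by (T1) with $c=\frac12\log\theta$, and put $d=d(u)$.

For a projection $p$ and $|z|=1$, the unitary $u'=(\one+(z-1)p)u$ is at distance at most $2\tau(p)$ from $u$. Moreover,
$$d(u')=d\Big(\one+(z-1)\sum_j(d^{-1}R_jp)(puV_j)\Big).$$
The sum is the product of a row and a column. Let $\Delta_2$ be the determinant on $M_2(\M)$ defined by the trace $\mathrm{Tr}\otimes\tau$. By \eqref{sylvester} in $M_2(\M)$,
\begin{equation}\label{local}
\Delta_2\big(\one+(z-1)(p\Pi_{ij}p)_{ij}\big)=\frac{\Delta(d(u'))}{\Delta(d)}\leq\theta^{\tau(p)}.
\end{equation}

Put $m_{ij}=\varphi(q\Pi_{ij}q)$. By (T4), $q\Pi_{ij}q-m_{ij}q=x_{ij}+y_{ij}^*$, where $\varphi$ vanishes on $h=\sum(|x_{ij}|^2+|y_{ij}|^2)$. Thus $h$ is not invertible in $q\M q$. For $\eta>0$, the projection $p=qe^h[0,\eta^2]$ is therefore nonzero, and $\|p\Pi_{ij}p-m_{ij}p\|\leq2\eta$.

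We must bound the determinant of $g=1+(z-1)m$, and may assume that $g$ is invertible. With $\hat p=1_2\otimes p$, the operator in \eqref{local} equals
$$(g\otimes p+\one-\hat p)(\one+e),\qquad e=\hat pe\hat p,\quad\|e\|\leq8\eta\|g^{-1}\|.$$
For small $\eta$, its determinant is at least $\big(|\det g|(1-\|e\|)^2\big)^{\tau(p)}$. Comparing with \eqref{local} and letting $\eta\to0$ gives $|\det g|\leq\theta$.
\end{proof}

\begin{lemma}\label{bounded}
Let $\M$ be a finite factor, let $1<\kappa\leq2$, and let $a\in S(\M)$ satisfy $\tau(r(a-\lambda\one))>1/2$ for all $\lambda\in\CC$. Then there is $u\in U(\M)$ such that $[a,u]$ is invertible in $S(\M)$, the matrix
\begin{equation}\label{Pi}
\Pi=\begin{pmatrix}u\\ua\end{pmatrix}[a,u]^{-1}\begin{pmatrix}a&-\one\end{pmatrix}
\end{equation}
has entries in $\M$, and $(\varphi(\Pi_{ij}))_{ij}\in\mathcal C_{\theta(\kappa)}$ for every pure state $\varphi$ of $\M$.
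\end{lemma}

\begin{proof}
Put $\alpha=(\one+aa^*)^{-1/2}$, $\beta=(\one+a^*a)^{-1/2}$ and
$$R=\begin{pmatrix}\alpha a&-\alpha\end{pmatrix},\qquad V=\begin{pmatrix}\beta\\a\beta\end{pmatrix},\qquad V^\delta=V+\delta R^*.$$
Then $RR^*=V^*V=\one$ and $RV=0$. Let $d^\delta(u)=\sum_jR_juV_j^\delta$. We have
$$d^0(u)=\alpha[a,u]\beta,\qquad d^\delta(\one)=\delta\one,\qquad\|d^\delta(u)-d^0(u)\|\leq\delta.$$
So Lemma \ref{variational} applies for $\delta>0$. To reach $\delta=0$, we prove a bound that is uniform in $\delta$.

For a unit vector $\zeta\in\CC^2$, put $R_\zeta=\zeta_1R_1+\zeta_2R_2$ and $V^\delta_\zeta=\zeta_1V_2^\delta-\zeta_2V_1^\delta$. The operators $R_\zeta=\alpha(\zeta_1a-\zeta_2\one)$ and $V^0_\zeta=(\zeta_1a-\zeta_2\one)\beta$ have supports of trace greater than $1/2$. Singular values are norm continuous and the sphere is compact. Hence there are $\eta>0$ and $s\in(0,1]$ with
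$$\mu_{1/2+\eta}(R_\zeta)\geq2s,\qquad\mu_{1/2+\eta}(V_\zeta^0)\geq2s\qquad\text{for all }\zeta.$$
For $0\leq\delta\leq s$, the projections $e_1=e^{|R_\zeta|}[s,\infty)$ and $e_2=e^{|V_\zeta^\delta|}[s,\infty)$ therefore have trace at least $1/2+\eta$.

Let $\delta\in[0,s]$ be such that Lemma \ref{variational} applies to $R,V^\delta$. Let $u$ and $\Pi$ be given by that lemma with $\theta=\theta(\kappa)$, and put $d=d^\delta(u)$. Then $\|d\|\leq2$ and $\Pi_\zeta=uV_\zeta^\delta d^{-1}R_\zeta$. Let $q$ be a projection with $\tau(\one-q)<\eta$ for which all $q\Pi_{ij}q$ are bounded, and put
$$f=e_1\wedge\ker\big((\one-e_2)d^{-1}R_\zeta\big)\wedge q\wedge\ker\big((\one-q)\Pi_\zeta\big).$$
Since $\tau(\one-f)\leq2(1/2-\eta)+2\tau(\one-q)<1$, we have $f\neq0$. Also
$$|q\Pi_\zeta qf|^2=|\Pi_\zeta f|^2\geq s^2|d^{-1}R_\zeta f|^2\geq\tfrac14s^2|R_\zeta f|^2\geq\tfrac14s^4f.$$
So $\|q\Pi_\zeta q\|\geq s^2/2$ for all $\zeta$. Lemma \ref{duality}(ii), applied in an irreducible representation of $q\M q$, gives
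$$\|q\Pi_{ij}q\|\leq L:=9+288/s^2.$$
We can make $\tau(\one-q)$ arbitrarily small, and balls of $\M$ are closed in measure. Hence $\|\Pi_{ij}\|\leq L$. Since $V^*V^\delta=RR^*=\one$, we also have $d^{-1}=\sum_{i,j}V_i^*u^*\Pi_{ij}R_j^*$, and so $\|d^{-1}\|\leq2L$.

Use this first with $0<\delta<\min\{s,1/(2L)\}$. For the resulting $u$, the operator $d^0(u)$ is invertible in $\M$. Thus Lemma \ref{variational} applies with $\delta=0$ as well. For the unitary it then provides, the factors $\alpha$ and $\beta$ cancel and $\Pi$ takes the form \eqref{Pi}. Its entries are bounded by the preceding paragraph, so we may take $q=\one$ in Lemma \ref{variational}.
\end{proof}

In Lemmas \ref{centre}--\ref{construct}, $\M$ is an infinite factor. We say that a positive $y\in S(\M)$ has \emph{property} (S) if $e^y[0,t]\sim\one$ for all $t>0$.

\begin{lemma}\label{centre}
For every $a\in S(\M)$ there is $\lambda_0\in\CC$ such that, with $b=a-\lambda_0\one$, both $|b|$ and $|b^*|$ have property {\rm(S)}.
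\end{lemma}

\begin{proof}
The norm closure $J$ of $\{x\in\M:l(x)\prec\one\}$ is a proper ideal. Choose $a_0\in\M$ such that $p=l(a-a_0)\vee r(a-a_0)$ is finite. Let $\lambda_0$ be a boundary point of the spectrum of $a_0+J$ in $\M/J$. Then $b_0=a_0-\lambda_0\one$ is neither left nor right invertible modulo $J$.

Suppose that $e^{|b|}[0,t]\prec\one$, and put $f=e^{|b|}(t,\infty)\wedge(\one-p)$. Then $\one-f\in J$ and $f|b_0|^2f=f|b|^2f\geq t^2f$. So $b_0$ is left invertible modulo $J$, a contradiction. The argument for $b^*$ is the same.
\end{proof}

\begin{lemma}\label{select}
Let $y$ have property {\rm(S)}.
\begin{enumerate}[label={(\roman*).}]
\item If $\ker y\prec\one$, then $\one$ is a countable sum of projections $f_n$ such that, for all $n$ and $t>0$, we have $f_n\preceq e^y(s,t]$ for some $s\in(0,t)$.
\item For any countable family $\delta_j>0$ there are orthogonal projections $Q_j\sim\one$, commuting with $y$, with $Q_j\leq e^y[0,\delta_j]$. If $\ker y\prec\one$, they can be taken orthogonal to $\ker y$.
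\item For every $\eps>0$ there is an isometry $x\in\M$ with $|yx|^2\leq\eps^2y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Here $e^y(0,t]\sim\one$ for all $t$. By (P2), every projection $f\prec\one$ has the property required of $f_n$. If $\one$ has it too, we are done. Otherwise there is $t$ with $e^y(s,t]\prec\one$ for all $s>0$. Then $\one\sim e^y(0,t]$ is a countable sum of projections $\prec\one$.

(ii). If $\ker y\sim\one$, split $\ker y$. Otherwise enumerate the pairs $(j,n)$. By (i), we can successively choose disjoint intervals $I_{jn}\subset(0,\delta_j]$, each bounded away from $0$, with $f_n\preceq e^y(I_{jn})$. Put $Q_j=\sum_ne^y(I_{jn})$.

(iii). If $\ker y\sim\one$, take $x$ with range $\ker y$. Otherwise apply (ii) with $\delta_j=\eps\min\{1,2^j\}$, $j\in\mathbb Z$. Let $x$ be the identity on $\ker y$ and map $e^y(2^j,2^{j+1}]$ into $Q_j$.
\end{proof}

\begin{lemma}\label{compare}
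Let $y,z\in S(\M)$ be positive, let $y$ have property {\rm(S)}, and let $\ker z\preceq\ker y$. Suppose that a projection $g\sim\one$ commutes with $z$ and that $N_y\leq N_{z(\one-g)}$. Then for every $\rho>1$ there is $v\in U(\M)$ with $vyv^*\leq\rho z$.
\end{lemma}

\begin{proof}
For $k\in\mathbb Z$, put $t_k=\rho^{-k}$, $e_k=e^y(t_k,t_{k-1}]$ and $e_k'=e^z(t_k,t_{k-1}]$. Let $y_0=\sum t_ke_k$ and $z_0=\sum t_ke_k'$. As $y\leq\rho y_0$ and $z_0\leq z$, it suffices to achieve $vy_0v^*\leq z_0$. Put $Y_k=e^y(t_k,\infty)$ and $Z_k=e^z(t_k,\infty)(\one-g)$, so that $Y_k\preceq Z_k$.

\emph{Step 1.} We find orthogonal projections $h_k\leq Z_k$, commuting with $z_0$, with $h_k\sim e_k$.

Consider first the indices for which $Z_k$ is finite. These include all sufficiently negative $k$. In type $III$ we have $e_k=0$ for such $k$, and we take $h_k=0$. In the semifinite case, refine the chain consisting of $0$ and the finite $Z_k$ by inserting a maximal chain between each two consecutive terms. The members of the refined chain commute with $z_0$. Among them is a projection $P_k\leq Z_k$ with the same trace as $Y_k$. Put $h_k=P_k-P_{k-1}$.

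If $Z_k$ is infinite, it is equivalent to one of the infinite projections $e_l'(\one-g)$ with $l\leq k$. Split each such projection into copies of itself indexed by $\mathbb Z$, and choose $h_k\sim e_k$ under the $k$-th copy. These projections are orthogonal to each other and to those chosen before.

Put $h=\sum h_k$. Let $v_0$ be a partial isometry from $r(y)$ onto $h$ that carries each $e_k$ onto $h_k$. Then $v_0y_0v_0^*\leq z_0h$ and $\one-h\geq g\sim\one$. If $\ker y\sim\one$, then $v_0$ extends to a unitary and we are done. Assume from now on that $\ker y\prec\one$.

\emph{Step 2.} Write $\ker y=p+p'$ with $p\sim\ker z$. The projection $\one-h-\ker z$ commutes with $z_0$ and is equivalent to $\one$. By (P3), it contains a copy of $p'$ commuting with $z_0$. Extend $v_0$ by mapping $p$ onto $\ker z$ and $p'$ onto this copy. Now $v_0$ is an isometry, the projection $K=\one-v_0v_0^*\leq r(z)$ commutes with $z_0$, and
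$$v_0y_0v_0^*\leq z_0(\one-K).$$

\emph{Step 3.} We absorb $K$ by a shift. By (P3), $K$ is a countable sum of projections $K_j$, each lying under a single $e_k'$ and satisfying $K_j\preceq f_n$ for one of the projections $f_n$ of Lemma \ref{select}(i). Write $z_0K_j=c_jK_j$ with $c_j>0$.

Enumerate the pairs $(j,i)$, $i\geq1$, so that $(j,i)$ precedes $(j,i+1)$. By Lemma \ref{select}(i) and (P3), we can successively choose $g_{j,i}\sim K_j$ as a sum of subprojections of finitely many $e_k$. We use only indices $k$ that exceed all those used earlier and satisfy $t_k\leq c_j$. The $g_{j,i}$ are orthogonal and commute with $y_0$. The values of $y_0$ on $g_{j,i+1}$ are smaller than its values on $g_{j,i}$, and all are at most $c_j$.

Let $v$ carry $g_{j,1}$ onto $K_j$, carry $g_{j,i+1}$ onto $v_0g_{j,i}v_0^*$, and agree with $v_0$ on $\one-\sum g_{j,i}$. Then $v$ is unitary, and
$$vy_0v^*\leq\sum_jc_jK_j+v_0y_0v_0^*\leq z_0.\qedhere$$
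\end{proof}

The last assertion of the next lemma is in the spirit of von Neumann's theorem on disjoint operator ranges (see \cite{FW}).

\begin{lemma}\label{dilation}
Let $G_1\leq G_2\leq\cdots$ and $C_j\leq G_{j+1}-G_j$ be projections with $C_j\sim G_j$. There is a symmetry $u\in\M$ whose compressions $x_j=G_juG_j$ satisfy
$$x_1=0,\qquad r(x_{j+1})\leq G_j+C_j,\qquad(\one-C_j)x_{j+1}(\one-C_j)=x_j.$$
Moreover, if $b\in S(\M)$ and $\|(\one-G_j)b\|\leq4^{-j}$ for all $j$, then $\ker[b,u]\leq\ker b$.
\end{lemma}

\begin{proof}
Put $\gamma_j=1-2^{-j}$ and $x_1=0$. Suppose that a self-adjoint $x_j\in G_j\M G_j$ with $\|x_j\|\leq\gamma_j$ is given. Identify $C_j$ with $G_j$, and define on $G_j+C_j$
$$x_{j+1}=\begin{pmatrix}x_j&(\gamma_{j+1}^2-x_j^2)^{1/2}\\(\gamma_{j+1}^2-x_j^2)^{1/2}&-x_j\end{pmatrix},$$
extended by zero. Then $x_{j+1}^2=\gamma_{j+1}^2(G_j+C_j)$, and $G_jx_kG_j=x_j$ for $k\geq j$. So $x_k$ converges weakly to a self-adjoint contraction $x_\infty$ supported in $G=\bigvee G_j$. If $\xi$ is in the range of $G_j$ and $k>j$, then $\|x_\infty\xi\|\geq\|x_k\xi\|=\gamma_k\|\xi\|$. Hence $x_\infty^2=G$, and $u=x_\infty+\one-G$ is the required symmetry.

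Let $p=\ker[b,u]$. Then $bup=ubp$ and $bp=ubup$. For $X=G_jbp$ and $Y=G_jbup$, this gives
$$\|X-x_jY\|\leq4^{-j},\qquad\|Y-x_jX\|\leq4^{-j}.$$
Thus $\|(\one-x_j^2)X\|\leq2\cdot4^{-j}$. Since $\one-x_j^2\geq2^{-j}\one$, we get $\|bp\|\leq2^{1-j}+4^{-j}$ for all $j$. So $bp=0$.
\end{proof}

For $b\in S(\M)$ we now write $E_t=e^{|b|}(t,\infty)$ and $F_t=e^{|b^*|}(t,\infty)$.

\begin{lemma}\label{count}
Let $u$ be a symmetry, $d=[b,u]$, $t>0$ and $0<\eps<1/4$. Let $m$ be a class with $[r(F_{\eps t}uF_{\eps t})]\leq m$. Then:
\begin{enumerate}[label={(\roman*).}]
\item $N_d((1-3\eps)t)+m\geq N_b(t)$;
\item if also $[r(E_tuE_t)]\leq m$, then $N_d((1-3\eps)t)+2m\geq2N_b(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_1=F_{\eps t}b$ and $d_1=[b_1,u]$. Then $|b_1|^2\geq t^2E_t$ and $\|d-d_1\|\leq2\eps t$. The projection $p=\ker(b_1^*ub_1)$ satisfies $[\one-p]\leq m$. By \eqref{expand},
$$p|d_1|^2p\geq t^2p(E_t+uE_tu)p.$$
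Let $f_0$ be a projection with $f_0\leq E_t+uE_tu$, and put $f=f_0\wedge p$. Then $|d_1f|^2\geq t^2f$. By \eqref{young}, with $2\eps$ in place of $\eps$, we get $|df|^2\geq(1-2\eps)^2t^2f$. So (P1) gives
$$N_d((1-3\eps)t)+m\geq[f_0].$$
For (i), take $f_0=E_t$. For (ii), put $e=E_t-r(E_tuE_t)$. Then $ueu$ is orthogonal to $E_t$, and $f_0=E_t+ueu$ satisfies $[f_0]+m\geq2N_b(t)$.
\end{proof}

\begin{lemma}\label{construct}
Suppose that $|b^*|$ has property {\rm(S)}, $r(b)\sim\one$ and $0<\eps<1/4$. There are a symmetry $u$ and a non-increasing class-valued function $m$ on $(0,\infty)$ such that $d=[b,u]$ satisfies $\ker d\leq\ker b$ and, for each $t>0$,
\begin{gather}
N_d((1-4\eps)t)+2m(t)\geq2N_b(t),\label{double}\\
m(t)=0\quad\text{or}\quad3m(t)<N_b(t/\eps).\label{defect}
\end{gather}
\end{lemma}

\begin{proof}
We distinguish two cases. In each, $u$ is given by Lemma \ref{dilation} with $G_j\geq F_{4^{-j}}$, and so $\ker d\leq\ker b$.

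(a). Suppose that $E_{t_0}\sim\one$ for some $t_0>0$. We take $m=0$. Choose $t_1>t_0$ such that $E_{t_1}$ is finite and $E_{(1-\eps)t_1}$ is infinite. Apply Lemma \ref{select}(ii) to $|b^*|$ with $\delta_j=\min\{4^{-j},\eps(1-\eps)t_0\}$, and put
$$C_j=Q_j\wedge(\one-E_{t_1}),\qquad G_j=\one-\sum_{i\geq j}C_i.$$
Then $G_j\geq F_{\delta_j}\vee E_{t_1}$ and $C_j\sim\one\sim G_j$. The symmetry $u$ satisfies $G_1uG_1=0$.

For $t\geq t_1$, \eqref{double} follows from Lemma \ref{count}(ii). For $t_0\leq t<t_1$, apply Lemma \ref{count}(i) at $t'=(1-\eps)t$. Since $N_b(t')$ is infinite,
$$N_d((1-4\eps)t)\geq N_b(t')=2N_b(t')\geq2N_b(t).$$
In particular $N_d((1-4\eps)t_0)=[\one]$, which settles the case $t<t_0$.

(b). Suppose that $E_t\prec\one$ for all $t>0$. Then also $W_t=E_t\vee F_t\prec\one$. By (P2), $N_b(t)$ exceeds any given class smaller than $[\one]$ once $t$ is small enough. Put $\delta_1=1/4$ and $G_1=W_{\delta_1}$. Given $\delta_j$ and $G_j\prec\one$, choose $0<\delta_{j+1}\leq\delta_j/4$ with
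$$N_b(\delta_{j+1}/\eps^2)>6[G_j].$$
Choose $C_j\sim G_j$ orthogonal to $G_j\vee W_{\delta_{j+1}}$, and put $G_{j+1}=(G_j\vee W_{\delta_{j+1}})+C_j\prec\one$.

For $W=W_{\delta_{j+1}}$, Lemma \ref{dilation} gives $WuW=Wx_{j+1}W=Wx_jW$. This operator vanishes for $j=1$. For $j\geq2$, its support has class at most $2[G_{j-1}]$. Define
$$m(t)=\begin{cases}0,&\eps t\geq\delta_2,\\2[G_{j-1}],&\delta_{j+1}\leq\eps t<\delta_j,\ j\geq2.\end{cases}$$
Then \eqref{double} follows from Lemma \ref{count}(ii). In the second line of the definition we have $3m(t)<N_b(\delta_j/\eps^2)\leq N_b(t/\eps)$, which gives \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i). We shall use that $(X+Y)^2\leq2(X^2+Y^2)$ for self-adjoint $X,Y$.

Suppose first that $b=a-\lambda\one$ satisfies $\tau(r(b))\leq1/2$ for some $\lambda$. Choose a symmetry $u$ with $ul(b)u\leq\one-l(b)$. Then $b^*ub=0$, so $|[a,u]|^2=|b|^2+u|b|^2u$ by \eqref{expand}. Both \eqref{m1} and \eqref{m2} follow by taking square roots.

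Otherwise, choose $\kappa\in(1,2]$ with $\kappa^{-1}\geq1-\eps$, take $u$ and $\Pi$ from Lemma \ref{bounded}, and put $D=[a,u]$. Apply Lemma \ref{duality}(i) in an irreducible representation of $\M$, and put $b_j=a-\lambda_j\one$. By \eqref{Pi},
$$\Pi_{22}-\lambda_0\Pi_{12}=-ub_0D^{-1},\qquad2(\Pi_{22}-\lambda_1\Pi_{12})-\one=-(ub_1+b_1u)D^{-1}.$$
The first bound of Lemma \ref{duality}(i) gives $|b_0|^2\leq2\kappa^2|D|^2$, and hence \eqref{m1}. The second gives $|ub_1+b_1u|^2\leq\kappa^2(1+\sqrt2)^2|D|^2$. Therefore
\begin{align*}
(|b_1|+u^*|b_1|u)^2&\leq2\big(|ub_1|^2+|b_1u|^2\big)=|ub_1+b_1u|^2+|D|^2\\
&\leq\kappa^2(4+2\sqrt2)|D|^2.
\end{align*}
Since $4+2\sqrt2=1/\sin^2(\pi/8)$, this proves \eqref{m2}.

(ii). Take $\lambda_0$ and $b=a-\lambda_0\one$ from Lemma \ref{centre}. Lemma \ref{select}(iii) gives an isometry $x$ with $|bx|^2\leq\eps^2|b|^2$. By \eqref{young}, $|xb-bx|^2\geq(1-\eps)^2|b|^2$. This proves \eqref{m4}.

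We turn to \eqref{m3}. If $r(b)\prec\one$, choose a symmetry $u$ that carries $l(b)\vee r(b)$ into its complement. Then $|[a,u]|=|b|+u|b|u$ by \eqref{expand}, and we are done. So let $r(b)\sim\one$. Fix $0<\eps<1/4$ and $\rho>1$, and take $u,d,m$ from Lemma \ref{construct}.

Round the nonzero spectral values of $|d|/(1-4\eps)$ up to integer powers of $\rho$. This gives a positive operator $y$ with
$$y\leq\frac{\rho}{1-4\eps}|d|,\qquad\ker y=\ker d,\qquad N_y+2m\geq2N_b.$$
Put $\nu(t)=N_b(t)-m(t)$ if $N_b(t)$ is finite, and $\nu(t)=N_b(t)$ otherwise. By \eqref{defect} and the monotonicity of $m$ and $N_b$, this is well defined, and
\begin{equation}\label{nu}
\nu+m=N_b,\qquad N_y\geq2\nu\geq N_b,\qquad\nu(t/\eps)\geq2m(t).
\end{equation}

Every projection $p$ commuting with $y$ can be \emph{halved}: it is a sum $p'+p''$ of projections commuting with $y$ such that, for all classes $c$ and all $t>0$,
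$$2c\leq N_{yp}(t)\quad\Longrightarrow\quad c\leq N_{yp'}(t)\ \text{ and }\ c\leq N_{yp''}(t).$$
To see this, split the part of $p$ in each eigenspace of $y$ with nonzero eigenvalue into two equivalent pieces. This is impossible only for parts of finite odd rank in type $I$. In that case $y$ is bounded; we list these parts by decreasing eigenvalue and give the extra minimal projection to $p'$ and $p''$ alternately. The part of $p$ in $\ker y$ is assigned arbitrarily.

Halve $\one=p_1+p_2$, and then halve $p_2=p_2'+g$. Put
$$z_1=yp_1+\eps yp_2,\qquad z_2=\eps yp_1+yp_2.$$
By \eqref{nu},
$$N_{z_1(\one-g)}(t)=N_{yp_1}(t)+N_{yp_2'}(t/\eps)\geq\nu(t)+m(t)=N_b(t).$$
Next we check that $g\sim\one$. For every $s>0$ there is $t>0$ with $N_b(t)\geq4N_b(s)$: take $t=s$ if $E_s\sim\one$, and use (P2) otherwise. Then $N_y(t)\geq4N_b(s)$, and so $[g]\geq N_b(s)$. By (P2), $g\succeq r(b)\sim\one$. Finally, $\ker z_1=\ker d\leq\ker b$.

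Lemma \ref{compare} now gives $v\in U(\M)$ with $v|b|v^*\leq\rho z_1$. In the same way there is $w\in U(\M)$ with $w|b|w^*\leq\rho z_2$. Hence
$$v|b|v^*+w|b|w^*\leq\rho(1+\eps)y\leq\frac{\rho^2(1+\eps)}{1-4\eps}\,|[a,u]|.$$
The constant tends to $1$ as $\eps\downarrow0$ and $\rho\downarrow1$. This proves \eqref{m3}.

It remains to prove sharpness. Let $a$ be a projection different from $0$ and $\one$. Then $\|[a,u]\|\leq2\|a-\frac12\one\|=1$ for every unitary $u$. On the other hand, for all $\lambda,v,w$,
$$\big\|v|a-\lambda\one|v^*+w|a-\lambda\one|w^*\big\|\geq|\lambda|+|1-\lambda|\geq1.$$
So no constant greater than $1$ is possible in \eqref{m3}.

Now let $a=\operatorname{diag}(1,\frac12,\frac13,\dots)\in B(\ell_2)$, the example used in \cite{BS}. Suppose that \eqref{m3} or \eqref{m4} holds with $\eps=0$. Compactness of the commutator forces $\lambda_0=0$. So $\|[a,x]\|\geq1$ for some isometry $x$, and this norm is attained at a unit vector $\xi$. We have $\|(a-\frac12\one)\eta\|\leq\frac12\|\eta\|$ for all $\eta$, with equality only if $a\eta=\eta$. Hence $a\xi=\xi$ and $ax\xi=x\xi$. But then $[a,x]\xi=0$, a contradiction.
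\end{proof}

\section{Applications of Theorem \ref{main} to derivations}

Put $K_\M=\sqrt2$ if $\M$ is finite, and $K_\M=1$ if $\M$ is infinite. For $a\in S(\M)$, let $\delta_a(x)=[a,x]$, $x\in\M$.

Let $E\subseteq S(\M)$ be an $\M$-bimodule, equipped with a function $\|\cdot\|_E:E\to[0,\infty)$ such that
$$\|xyz\|_E\leq\|x\|\,\|y\|_E\,\|z\|,\qquad x,z\in\M,\ y\in E.$$
We assume neither completeness nor any form of the triangle inequality. Examples are the symmetric operator spaces and the spaces $L_p(\M,\tau)$, $0<p\leq\infty$. If $y\in E$ and $|x|\leq|y|$, then $|x|=c|y|c^*$ for a contraction $c\in\M$. Hence $x\in E$ and $\|x\|_E\leq\|y\|_E$.

\begin{corollary}\label{c1}
Let $\M$ be a $W^*$-factor, and let $a\in S(\M)$ satisfy $\delta_a(\M)\subseteq E$. Then $a-\lambda\one\in E$ for some $\lambda\in\CC$, and
$$\inf\{\|a-\lambda\one\|_E:\ a-\lambda\one\in E\}\leq K_\M\sup_{\|x\|\leq1}\|\delta_a(x)\|_E.$$
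\end{corollary}

\begin{proof}
Apply the preceding observation to \eqref{m1} or \eqref{m4}, and let $\eps\to0$.
\end{proof}

The point of Corollary \ref{c1} is the constant, which does not depend on $E$ or on $a$. The norm estimates in \cite[Section 4]{BS} concern self-adjoint $a$, and passing to real and imaginary parts loses a factor $2$ even in a symmetric Banach space. Exact formulas for self-adjoint $a$ are obtained in \cite{BHS,HPSX}. Derivations from $C^*$-subalgebras into certain quasi-Banach symmetric spaces are treated in \cite{GHXZ}, with constants depending on the space.

In fact, a single value of $\delta_a$ controls all singular values at once.

\begin{corollary}\label{c2}
Let $\M$ be a semifinite $W^*$-factor, $a\in S(\M)$ and $0<\eps<1$. There are $\lambda\in\CC$ and $u\in U(\M)$ such that
$$(1-\eps)\mu_t(a-\lambda\one)\leq K_\M\,\mu_t(\delta_a(u))\qquad\text{for all }t>0.$$
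\end{corollary}

\begin{proof}
Singular values are monotone on positive operators and unitarily invariant. Apply \eqref{m1} or \eqref{m3}.
\end{proof}

The determinant argument also yields invertible values of $\delta_a$.

\begin{corollary}\label{c3}
Let $\M$ be a finite $W^*$-factor, and let $a\in S(\M)$ satisfy $\tau(\ker(a-\lambda\one))<1/2$ for all $\lambda\in\CC$. Then $\delta_a(u)$ has a bounded inverse for some $u\in U(\M)$.
\end{corollary}

\begin{proof}
In Lemma \ref{bounded} we have $[a,u]^{-1}=-u^*\Pi_{12}\in\M$.
\end{proof}

The number $1/2$ cannot be increased. Indeed, if $\tau(\ker(a-\lambda\one))>1/2$ for some $\lambda$, then every $\delta_a(x)$ has a nonzero kernel.

\end{document}
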